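\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\vp}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}

\begin{document}

\title[The best Marcinkiewicz--Zygmund constant]{The best constant in the Marcinkiewicz--Zygmund inequality for all exponents $p\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

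\begin{abstract}
For every real $p\ge2$, the best constant $C_p$ in the inequality $\E|\sum X_j|^p\le C_p\E(\sum X_j^2)^{p/2}$ for independent zero-mean random variables is found. It equals $\sup_{\la>0}\E|N_\la-\la|^p/\E N_\la^{p/2}$, where $N_\la$ is Poisson with mean $\la$. No symmetry is assumed. The constant coincides with the Khinchin constant if and only if $p\le10$. The range $2<p<4$ is derived from a sharp entropy inequality. For $p>10$, the problem is shown to be concave in the asymmetry of each summand, because a certain marginal function lies in a cone of multiply monotone functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Exact inequalities for sums of independent random variables (r.v.'s) often come from a comparison $\E h(X)\le\E h(Y)$ valid for all $h$ in a cone of multiply monotone functions. Pinelis \cite{cones} described the cones $\F_+^{k:n}$ of functions with nondecreasing derivatives of orders $k-1,\dots,n$, together with their duals. Functions with a convex second derivative, which essentially form the cone $\F_+^{4:3}$, are behind Whittle's constant in the Khinchin inequality \cite{whittle} and the exact Rosenthal-type bounds of \cite{utev,bes-utev,rosenthal}.

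This paper deals with a third classical inequality. Let $X_1,\dots,X_n$ be independent zero-mean r.v.'s, and put
\[
S:=X_1+\dots+X_n,\qquad Q:=X_1^2+\dots+X_n^2 .
\]
Marcinkiewicz and Zygmund \cite{MZ} proved that
\begin{equation}\label{eq:MZ}
\E|S|^p\le C\E Q^{p/2}
\end{equation}
with $C$ depending only on $p$. For $p\ge2$, let $C_p$ be the least such $C$, and let $\ga_p:=\E|Z|^p$, where $Z$ is standard normal.

For symmetric summands the best constant is $\ga_p$. This follows by conditioning from the theorems of Whittle ($p\ge3$) and Haagerup \cite{haag} ($2<p<3$); see Ferger \cite{ferger}. For general summands, symmetrization gives $\ga_p\le C_p\le2^p\ga_p$, and Burkholder's martingale inequality \cite{burk} gives $C_p\le(p-1)^p$; see also \cite{ren-liang}. Our main result determines $C_p$. Let $N_\la$ be a Poisson r.v.\ with mean $\la$, and let
\begin{equation}\label{eq:C*}
C_p^*:=\sup_{\la>0}\frac{\E|N_\la-\la|^p}{\E N_\la^{p/2}} .
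\end{equation}

\begin{theorem}\label{th:main}
One has $C_p=C_p^*$ for every real $p\ge2$. Moreover:
\begin{enumerate}[label=\emph{(\Roman*)}]
\item if $p\le10$, then $C_p=\ga_p$;
\item if $p>10$, then $C_p>\ga_p$, and the supremum in \eqref{eq:C*} is attained at some $\la\ge(p-3)/2$.
\end{enumerate}
\end{theorem}

The threshold $10$ can be seen in the expansion, as $\la\to\infty$,
\begin{equation}\label{eq:expansion}
\frac{\E|N_\la-\la|^p}{\E N_\la^{p/2}}=\ga_p\Big(1+\frac{p(p-2)(p-10)+o(1)}{72\la}\Big),
\end{equation}
proved below for $p>6$.

The range $2<p<4$, which contains Haagerup's case, is deduced from the following limiting form of \eqref{eq:MZ} at $p=2$.

\begin{theorem}\label{th:ent}
For bounded independent zero-mean $X_1,\dots,X_n$,
\[
\E S^2\ln S^2\le\E Q\ln Q+c_*\E S^2,\qquad c_*:=\E Z^2\ln Z^2=0.72963\dots .
\]
\end{theorem}

The constant $c_*$ is the best possible, by the central limit theorem.

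In Rosenthal-type problems the constraints are sums of moments of the individual summands, and these are preserved in passing to a compound Poisson law. In \eqref{eq:MZ} such a passage increases both sides, so the two increases have to be weighed against each other. Our main tool for this is the fact that, for $p>10$ and $C\ge C_p^*$,
\[
x\longmapsto C\E(Q+x^2)^{p/2}-\E|S+x|^p\quad\text{belongs to }\F_+^{4:3}.
\]
It follows from \eqref{eq:MZ} for the exponent $p-4$, and so we argue by induction on $p$.

Several ingredients are borrowed. Varying the parameters of an infinitely divisible law is the method of \cite{rosenthal}. The use of Fourier integrals together with the arithmetic--geometric mean inequality is Haagerup's \cite{haag}. Absorbing the other summands into a dominant one is close to a step in \cite{naz-pod}.

Section~\ref{components} reduces the problem to two-point and Poisson summands and supplies the differentiation formulas. Sections~\ref{entropy}, \ref{4-6}, \ref{6-10}, and \ref{>10} treat the ranges $2<p<4$, $4<p<6$, $6<p<10$, and $p>10$. Some consequences are given in Section~\ref{appls}. Exponents $p<2$ are not considered.

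\section{Two-point and Poisson components}\label{components}

Throughout, $m:=p/2$, $\vp$ is a Rademacher r.v., and $U$ is uniform on $[-1,1]$. Auxiliary r.v.'s are independent of everything else in the same expression.

\subsection{Systems of components}

Take $s\ge0$ and $d\in\R$, and define $a,b\ge0$ and $\ell$ by
\[
ab=s,\qquad b-a=d,\qquad \ell:=a+b=\sqrt{d^2+4s}.
\]
Let $X_{s,d}$ be the zero-mean r.v.\ with values in $\{-a,b\}$, so that
\[
X_{s,d}^2=s+dX_{s,d}.
\]
Let $\Pi_{s,d}:=d(N_{s/d^2}-s/d^2)$ for $d\ne0$, and $\Pi_{s,0}:=\sqrt s\,Z$. The first three cumulants of both $X_{s,d}$ and $\Pi_{s,d}$ are $0,s,sd$. Their fourth cumulants are $s(d^2-2s)$ and $sd^2$.

We call these r.v.'s \emph{two-point} and \emph{Poisson components}. A \emph{system} is a finite family of independent components $Y_j$ with parameters $(s_j,d_j)$. For a system, put
\[
S:=\sum Y_j,\qquad Q:=\sum(s_j+d_jY_j)\ge0,\qquad B:=\sum s_j=\E S^2=\E Q.
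\]
Changing the signs of all the $d_j$ changes the sign of $S$ and leaves $Q$ intact.

Every zero-mean law is a mixture of the laws of the $X_{s,d}$ (see e.g.\ \cite{disintegr}). The inequalities in Theorems~\ref{th:main} and \ref{th:ent} are affine in the law of each summand. So it suffices to prove them for two-point systems. For such systems both sides of \eqref{eq:MZ} are continuous in $p$, so the cases $p=4,6,10$ will follow by continuity.

The sum of $n$ independent copies of $X_{s/n,d}$ tends to $\Pi_{s,d}$ in law, with all moments. Hence \eqref{eq:MZ} with $C=C_p$ holds for every system, also with a further bounded zero-mean summand adjoined. In particular,
\[
C_p\ge C_p^*\ge\ga_p .
\]

\subsection{Comparison and differentiation formulas}

We use divided differences $h[x_0,\dots,x_k]$ and the Hermite--Genocchi formula $h[x_0,\dots,x_k]=\frac1{k!}\E h^{(k)}(\sum D_ix_i)$, where $(D_i)$ is uniform on the standard simplex. The first lemma is a case of a known extremal property \cite{DDL}.

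\begin{lemma}\label{lem:4cx}
If $h''$ is convex on an interval carrying $X_{s,d}$ and $\Pi_{s,d}$, then $\E h(X_{s,d})\le\E h(\Pi_{s,d})$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:4cx}]
The cubic that matches $h$ and $h'$ at $-a$ and $b$ is a minorant of $h$, and the two r.v.'s have the same first three moments.
\end{proof}

For $a,b\ge0$ with $\ell=a+b>0$, let $\xi=\xi_{a,b}$ have density proportional to $(x+a)(b-x)$ on $[-a,b]$. Let $\eta=\eta_{a,b}:=a^2+(b^2-a^2)\vartheta$, where $\vartheta$ has density
\[
w(t):=2\big(bt+a(1-t)\big)/\ell,\qquad 0\le t\le1 .
\]
With $d=b-a$, one has
\begin{equation}\label{eq:moments}
\E\xi^2=\tfrac15ab+\tfrac3{10}d^2,\quad \xi^2\le ab+d\xi\le2ab+d^2,\quad \E\eta=ab+\tfrac23d^2 .
\end{equation}

\begin{lemma}\label{lem:diff}
Let $s>0$, and let $h$ have continuous derivatives of at most polynomial growth of the orders that appear.
\begin{enumerate}[label=\emph{(\roman*)}]
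\item $\partial_d\E h(X_{s,d})=\frac s6\E h'''(\xi_{a,b})$ and $\partial_d\E h(\Pi_{s,d})=\frac s6\E h'''(\Pi_{s,d}+d\xi_{0,1})$.
\item If $G(x)=h(x^2)$, then $\E G'''(\xi_{a,b})=6d\E h''(\eta_{a,b})$. For $d>0$,
\[
\partial_d\E h(s+d\Pi_{s,d})=sd\E h''(s+d\Pi_{s,d}+\eta_{0,d}).
\]
\item If $d\ge0$, then
\[
\partial_t\E h(X_{s-t,d}+\Pi_{t,d})\big|_{t=0+}=\tfrac s6\E h''''(\zeta),
\]
where the r.v.\ $\zeta$ stochastically dominates $\xi_{a,b}$, and
\begin{equation}\label{eq:zeta}
\E\varphi(s+d\zeta)\le\tfrac32\E\varphi(\eta_{a,b}+d^2)
\end{equation}
for all nonnegative nondecreasing $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Differentiating $\big(bh(-a)+ah(b)\big)/\ell$, with $\partial_db=b/\ell$ and $\partial_da=-a/\ell$, gives $s\,h[-a,-a,b,b]$. For $\Pi=\Pi_{s,d}$ and $Y=s+d\Pi$, the identities
\begin{equation}\label{eq:poisson}
\E N_\la h(N_\la)=\la\E h(N_\la+1),\qquad \partial_\la\E h(N_\la)=\E\big(h(N_\la+1)-h(N_\la)\big)
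\end{equation}
give
\[
\partial_d\E h(\Pi)=s\E h[\Pi,\Pi,\Pi+d,\Pi+d],\qquad \partial_d\E h(Y)=2sd\E h[Y,Y+d^2,Y+d^2].
\]
Also,
\[
G[-a,-a,b,b]=\frac{2d}\ell\big(b\,h[a^2,b^2,b^2]+a\,h[a^2,a^2,b^2]\big).
\]
Now (i) and (ii) follow from the Hermite--Genocchi formula.

In (iii) we may assume $d>0$, by continuity. With $X=X_{s,d}$, the derivative is $\E h[X,X,X+d]-\partial_s\E h(X)$. This is a linear combination of $h(d-a)$ and $h(d+b)$, with coefficients $b/(\ell d^2)$ and $a/(\ell d^2)$, and of the values of $h,h'$ at $-a,b$. It vanishes on cubics, because the first three cumulants of the sum do not depend on $t$. These properties determine the functional, and they are shared by
\[
4s\Big(\frac a\ell\,h[-a,-a,b,b,d-a]+\frac b\ell\,h[-a,-a,b,b,d+b]\Big).
\]
This equals $\frac s6\E h''''(\zeta)$ with $\zeta=-a+\ell\vartheta'+D_4d$, where $0\le D_4\le1$ and $\vartheta'$ has density $6t(1-t)w(t)$. Since $w$ is nondecreasing, $\zeta$ dominates $\xi$. Since $6t(1-t)\le\frac32$ and $s+d(-a+\ell t)=a^2+(b^2-a^2)t$, we get \eqref{eq:zeta}.
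\end{proof}

\section{The entropy inequality and the case \texorpdfstring{$2<p<4$}{2<p<4}}\label{entropy}

In this section all systems are two-point. Let $f(x):=x^2\ln x^2$ and $g(q):=q\ln q$, with $f(0)=g(0)=0$, and let
\[
\Delta:=\E f(S)-\E g(Q).
\]
Under rescaling, $\Delta$ is homogeneous of degree $2$. Let $\psi$ be the digamma function and
\[
\delta:=c_*-\ln2=\psi(3/2)=0.03648\dots .
\]
We shall use the formula
\begin{equation}\label{eq:fourier}
f(x)=4\int_0^\infty\big(\cos tx-1+x^2(1-\cos t)\big)t^{-3}\d t .
\end{equation}

\subsection{Bounds for the parameters of an extremal system}

\begin{lemma}\label{lem:merge}
For every $j$, one has $\Delta\le2.2\,(B-s_j)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
We first show that, for real $x,y$ and $r\ge0$,
\begin{equation}\label{eq:merge}
g\big((x+y)^2+r\big)-g(x^2+y^2+r)-2xy\,g'(x^2+r)\le2.2y^2,
\end{equation}
the last term on the left being $0$ if $x=0$. For fixed $x^2+r$ and $y^2$, the left side is convex in $xy$. So we may take $r=0$, and then $x=1$.

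The claim becomes $\Theta(y):=2.2y^2-f(1+y)+2y+g(1+y^2)\ge0$. Here $\Theta(0)=\Theta'(0)=0$ and $\Theta''=2(2.2-I)$, where
\[
I(y):=\ln\frac{(1+y)^2}{1+y^2}+\frac2{1+y^2}.
\]
For $y\le0$ we have $I\le2$, which settles that case.

For $y>0$, the sign of $I'$ is that of $1-3y-y^2-y^3$, and $I(0.45)>2.2>I(2/3)$. Hence there are $0<y_1<0.45<y_2<2/3$ such that $\Theta$ is convex on $[0,y_1]$ and on $[y_2,\infty)$, and concave in between. Since $\Theta(2/3)=0.00434\dots$ and $\Theta'(2/3)=0.01812\dots$, the tangent at $2/3$ is positive on $[0.45,\infty)$. So $\Theta\ge0$ on both intervals of convexity, and therefore everywhere.

Now let $j=1$ and $T_i:=\E g\big((X_1+\dots+X_i)^2+X_{i+1}^2+\dots+X_n^2\big)$. By \eqref{eq:merge} and independence, $T_i-T_{i-1}\le2.2s_i$. Finally, $\Delta=T_n-T_1$.
\end{proof}

\begin{lemma}\label{lem:extremal}
If Theorem~\ref{th:ent} is false, then there is a system with $B=1$, $\Delta>c_*$, and
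\[
0<s_j<0.6684,\qquad d_j^2<17/4\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Let $n$ be the least number of summands for which $c:=\sup\Delta/B>c_*$. By Lemma~\ref{lem:merge}, $c<\infty$. Take a maximizing sequence with $B=1$. For one summand $X$, put $W:=S-X$ and $R:=Q-X^2$, and let $\phi_X,\phi_W$ be the characteristic functions. By \eqref{eq:fourier},
\[
\E f(S)-\E f(X)-\E f(W)=4\int_0^\infty\operatorname{Re}\big[(1-\phi_X)(1-\phi_W)\big]t^{-3}\d t .
\]
If $\E|X|\to0$ along a subsequence, this tends to $0$, the integrand being dominated by $\min(t,4t^{-3})$. Since $g(Q)\ge g(X^2)+g(R)$, the minimality of $n$ would then give $c\le c_*$.

So $\E|X|=2ab/(a+b)$ stays away from $0$, while $ab\le1$. Thus all the $a_j,b_j$ stay in a compact subset of $(0,\infty)$, and $c$ is attained. For the maximizer, Lemma~\ref{lem:merge} gives $s_j<1-c_*/2.2<0.6684$.

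To bound the $d_j$, rescale and reflect the maximizer so that the largest of all the $a_j,b_j$ is the value $b=1$ of a summand $X$. Let $B':=\E R$; it is enough to show that $B'>4/17$. Put
\[
k(x):=\E f(W+x)-\E g(R+x^2)-c(B'+x^2).
\]
The value at $0$ of the chord of $k$ over $[-a,b]$ is maximal and equals $0$. Varying $b$, we get $k(1)=k'(1)$. With $V:=1+W$, this reads
\begin{equation}\label{eq:tangent}
\E(V^2-2V)\ln V^2+\E(1-R)\ln(1+R)+c(1-B')=0 .
\end{equation}
We have $(1-R)\ln(1+R)\ge(R-R^2)\ln2$ and $\E R^2\le B'^2+B'$, because all $|d_j|\le1$. So the second term in \eqref{eq:tangent} is at least $-B'^2\ln2$.

For the first term, we check that
\[
\Xi(v):=(v^2-2v)\ln v^2+1.6v^2-2.4v+0.93\ge0\quad\text{on }\R .
\]
For $v=-t<0$, the tangent bound $t\ln t\ge-0.515t-0.22$ gives $\Xi\ge0.57t^2-0.1t+0.05>0$. On $(0,\infty)$, the function $\Xi''=4\ln v+9.2-4/v$ increases and $\Xi''(1)=5.2$. Also $\Xi(1.2)=0.0039\dots$ and $\Xi'(1.2)=-0.0141\dots$. So $\Xi>0$ where $\Xi$ is convex, and, as $\Xi(0)>0$, also where it is concave.

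Thus the first term in \eqref{eq:tangent} is at least $-0.13-1.6B'$. If $B'\le4/17$, the left side of \eqref{eq:tangent} exceeds $0.01$, a contradiction.
\end{proof}

\subsection{Reduction to one summand}

For $0\le y\le1$, let
\[
\rho(y):=2\sum_{k\ge1}(k\pi-\arcsin\sqrt y\,)^{-2},\qquad \om(y):=1-y\rho(y).
\]
The function $\rho$ increases from $1/3$ to $1$. So $\om$ decreases and $\om(y)\ge1-y$. From $\sum_{k\in\mathbb Z}(x+k\pi)^{-2}=\sin^{-2}x$ we get
\begin{equation}\label{eq:omega}
\int_{\{x>0\colon\sin^2x>y\}}x^{-3}\d x=\frac{\om(y)}{2y}.
\end{equation}
Let $\om_k:=\int_0^1y^k\om(y)\d y$. By \eqref{eq:omega} and \eqref{eq:fourier}, for $r\ge2$,
\[
\om_{r-2}=\frac2r\int_0^\infty\frac{\sin^{2r}x}{x^3}\d x=\frac{2^{3-2r}}r\sum_{j=2}^r(-1)^j\binom{2r}{r-j}j^2\ln j .
\]
So $\om_0=\ln2$, and $\om_1,\dots,\om_7$, truncated to five places, are
\begin{equation}\label{eq:values}
0.28116,\ \ 0.16182,\ \ 0.10834,\ \ 0.07902,\ \ 0.06091,\ \ 0.04881,\ \ 0.04024 .
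\end{equation}

For a summand of a system with $B=1$, introduce
\[
u:=\frac{4s}{\ell^2},\qquad \nu:=\frac1{2s}-1,\qquad \mu:=\nu u,\qquad z:=\frac{d^2}{d^2+2}=\frac{1-u}{1+\mu},
\]
and
\begin{gather*}
T(\nu,u):=\int_0^1\big(1-(1-uy)^\nu\big)\frac{\om(y)}y\d y,\\
\La(z):=(1+\sqrt z)\ln(1+\sqrt z)+(1-\sqrt z)\ln(1-\sqrt z)-z=\sum_{k\ge2}\frac{z^k}{k(2k-1)},\\
\D(\nu,u):=T(\nu,u)-\ln(1+\mu)+\frac\nu{1+\nu}\,\La(z).
\end{gather*}

\begin{lemma}\label{lem:reduce}
If $B=1$, then $\Delta\le\ln2+\sum_js_j\D(\nu_j,u_j)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $\phi_j$ be the characteristic function of $X_j$. Then $\E\cos tS\le\prod|\phi_j(t)|\le\sum s_j|\phi_j(t)|^{1/s_j}$. So, by \eqref{eq:fourier},
\[
\E f(S)\le\sum s_jJ_j,\qquad J_j:=4\int_0^\infty\big(|\phi_j(t)|^{1/s_j}-\cos t\big)t^{-3}\d t .
\]
Drop the index $j$. With $y=\sin^2(t\ell/2)$, we have $|\phi(t)|^{1/s}=(1-uy)^{\nu+1}$ and $(\nu+1)u=2/\ell^2$. The affine part $1-(\nu+1)uy$ of this power contributes $\ln\ell^2$ to $J$, by \eqref{eq:fourier}. The remainder contributes $T$, by \eqref{eq:omega}. Thus
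\begin{equation}\label{eq:J}
J=\ln\ell^2+T(\nu,u)=\ln(d^2+2)-\ln(1+\mu)+T(\nu,u).
\end{equation}

Next, $Q$ is a probability density with respect to a product measure, and its marginal densities are $1+d_jX_j$. By the superadditivity of relative entropy, $\E g(Q)\ge\sum s_jH_j$, where
\begin{align*}
H:=\frac{\E g(1+dX)}s&=\frac{g(1-2s+a\ell)}{a\ell}+\frac{g(1-2s+b\ell)}{b\ell}\\
&=d^2\int_0^\infty\frac{t\d t}{(1+t)\big((1+t)^2+d^2(1+t)-d^2s\big)} .
\end{align*}
The integral, which is $g[1-da,1,1+db]$, shows that $H$ is convex in $s$ for fixed $d$. At $s=1/2$, the numbers $a\ell,b\ell$ are $1/(1\pm\sqrt z)$, and the first line gives $H=\ln(1+d^2/2)$ and $\partial_sH=2\La(z)$. Hence
\[
H\ge\ln(1+d^2/2)-(1-2s)\La(z).
\]
Since $1-2s=\nu/(1+\nu)$, we conclude that $J-H\le\ln2+\D$.
\end{proof}

\subsection{The inequality for one summand}

\begin{lemma}\label{lem:one}
If $\nu\ge-0.252$, $0<u\le1$, and $z\le0.68$, then $\D(\nu,u)\le\delta$.
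\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
The ratio $\La(z)/z^2$ increases from $1/6$. It is less than $2/9$ at $z=1/2$ and less than $0.243$ at $z=0.68$.

\smallskip
\emph{Case 1: $\mu\ge1$.} By the definition of $\om$,
\[
T(\mu,1)=\psi(\mu+1)+c_0+\int_0^1(1-y)^\mu\rho(y)\d y
\]
for some constant $c_0$. If $u=1$ and $\nu$ is an integer, then $J$ in \eqref{eq:J} is the mean of $f$ at a normalized sum of $2\nu+2$ Rademacher r.v.'s. This tends to $c_*$ as $\nu\to\infty$, so $c_0=\delta$.

The quantity $(\mu+1)\int_0^1(1-y)^\mu\rho\d y$ decreases in $\mu$. At $\mu=1$ it equals $2(\ln2-\psi(2)-\delta)<1/2$. As $\psi(x)\le\ln x-1/(2x)$, we obtain
\[
T(\mu,1)\le\ln(1+\mu)+\delta .
\]
Expanding the logarithms in powers of $y$ shows that
\[
(1-uy)^\nu\ge(1-y)^\mu\big[1+\mu(1-u)\big(-\ln(1-y)-y\big)\big].
\]
Together with $\om\ge1-y$, this gives
\[
T(\mu,1)-T(\nu,u)\ge\mu(1-u)\Big(\psi'(\mu+2)-\frac1{\mu+2}\Big)\ge\frac{\mu(1-u)}{2(\mu+2)^2}\ge\frac29z^2 .
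\]
Here $z\le1/2$, so the last expression is at least $\La(z)$, and $\D\le\delta$.

\smallskip
\emph{Case 2: $0\le\mu\le1$.} We claim that
\begin{equation}\label{eq:T<}
T(\nu,u)\le\mu\ln2-\kappa\mu(\mu-u),
\end{equation}
where $\kappa=0.3$ if $\nu\le1$ and $\kappa=0.1$ if $\nu>1$.

If $\nu\le1$, use the binomial series, the bound $|\binom\nu k|\le\nu(1-\nu)/k$ for $k\ge2$, and
\[
\sum_{k\ge2}\frac{\om_{k-1}}k\le\sum_{k=2}^8\frac{\om_{k-1}}k+8\om_7\sum_{k\ge9}\frac1{k^2}<0.3 .
\]
The first inequality here holds because $k\om_{k-1}$ decreases. If $\nu>1$, put $t:=\mu-u\in[0,1]$. Integrating $(1-uy)^{\nu-1}\le1-ty+t^2y^2/2$ gives $T\le\mu(\om_0-\om_1t/2+\om_2t^2/6)$. So \eqref{eq:T<} holds in both cases.

By the Hermite--Genocchi formula and Jensen's inequality,
\[
\ln(1+\mu)-\mu\ln2\ge\frac{9\mu(1-\mu)}{2(4+\mu)^2}\ge\mu(1-\mu)(0.27-0.1\mu).
\]
So it suffices to show that $L\ge L_0$, where
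\[
L:=\delta+\mu(1-\mu)(0.27-0.1\mu)+\kappa\mu(\mu-u),\qquad L_0:=0.243z^2\frac\nu{1+\nu}.
\]

Let first $\nu\le1$. Then $\mu\le u$, and $z\le0.68$ forces $u\ge0.19$. Since $u-\mu\le u(1-\mu)$,
\[
L\ge\delta+\mu(1-\mu)(0.27-0.4u).
\]
If $u\le0.46$, then
\[
L\ge\delta+\nu u(1-u)(0.27-0.4u)\ge\delta+0.021\nu\ge0.0281(1+\nu)\ge L_0 .
\]
If $u\ge0.46$, then $L_0-L+\delta\le0.1215(1-u)^2+\frac14(0.4u-0.27)_+$. This convex function is less than $\delta$ at both $u=0.46$ and $u=1$.

Let now $\nu\ge1$, and fix $\mu$. The admissible values of $u$ lie between $\max(0,\,0.32-0.68\mu)$ and $\mu$. In this variable $L$ is affine and $L_0=0.243\frac\mu{\mu+u}\frac{(1-u)^2}{(1+\mu)^2}$ is convex, so only the endpoints need checking. The right endpoint is the case $\nu=1$, just treated. At the left endpoint, $L-L_0$ equals
\begin{align*}
&\delta+\mu(0.238-0.202\mu+0.1\mu^2)-0.351135\,\mu/(1+\mu)&&\text{if }\mu\le8/17,\\
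&\delta+\mu(0.27-0.27\mu+0.1\mu^2)-0.243/(1+\mu)^2&&\text{if }\mu\ge8/17 .
\end{align*}
The first expression decreases and the second increases. Their common value at $8/17$ is $0.0018\ldots>0$.

\smallskip
\emph{Case 3: $\nu=-\tau$ with $0<\tau\le0.252$.} Keeping eight terms of the binomial series, we have
\[
\frac\D\tau\le P(\tau,u)-\frac{(1-u)^2}{6(1-\tau)(1-\tau u)^2},
\]
where
\[
P(\tau,u):=\frac{-\ln(1-\tau u)}\tau-\sum_{k=1}^8\frac{(1+\tau)\cdots(k-1+\tau)}{k!}\,\om_{k-1}u^k .
\]
The $\tau$-derivative of the first term of $P$ is at least $u^2/2$. By \eqref{eq:values}, that of the sum is at most $0.43u^2$. So $P(\tau,u)\le P(0.252,u)\le\bar P(u)$, where
\begin{align*}
\bar P(u):={}&0.3069u-0.05u^2-0.0548u^3-0.0373u^4\\
&-0.0248u^5-0.0171u^6-0.0123u^7-0.0092u^8 .
\end{align*}
The function $\bar P(u)-(1-u)^2/4$ has second derivative at most $-0.6$. At $u=0.8$ its value is $0.14345\dots$ and its derivative is $0.0228\dots$. So it is less than $0.144$ on $[0,1]$. There are three possibilities.
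\begin{itemize}
\item If $u\le1/2$, then $\D/\tau\le0.3069u-0.05u^2<0.144$.
\item If $u\ge1/2$ and $\tau\ge0.2$, then $6(1-\tau)(1-\tau u)^2<4$, and again $\D/\tau<0.144$.
\item If $u\ge1/2$ and $\tau\le0.2$, then $\D\le0.2\,(0.144+1/48)<\delta$.
\end{itemize}
Since $0.252\cdot0.144<\delta$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ent}]
Suppose the theorem is false, and take the system from Lemma~\ref{lem:extremal}. Its summands have $\nu_j>-0.252$ and $z_j<0.68$. By Lemmas~\ref{lem:reduce} and \ref{lem:one}, $\Delta\le\ln2+\delta=c_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $2<p<4$]
Put $\Phi(t):=\E\cos tS-\E e^{-t^2Q/2}$. This function is bounded and is $O(t^4)$ near $0$. Adjoin to the system $n$ Rademacher summands of variance $v/n$, apply Theorem~\ref{th:ent}, and let $n\to\infty$. We get $\E f(S+\sqrt v\,Z)\le\E f(Z\sqrt{Q+v})$. By \eqref{eq:fourier}, this means that
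\[
\int_0^\infty\Phi(t)e^{-vt^2/2}t^{-3}\d t\le0\qquad\text{for all }v>0 .
\]
Integrating against $v^{m-2}\d v$ gives $\int_0^\infty\Phi(t)t^{-p-1}\d t\le0$. The latter integral is a positive multiple of $\E|S|^p-\ga_p\E Q^m$, because $|x|^p$ is a positive multiple of $\int_0^\infty(\cos tx-1+t^2x^2/2)t^{-p-1}\d t$.
\end{proof}

\section{The case \texorpdfstring{$4<p<6$}{4<p<6}}\label{4-6}

\begin{proof}[Proof of Theorem~\ref{th:main} for $4<p<6$]
Both $|x|^p$ on $\R$ and $-q^m$ on $[0,\infty)$ have convex second derivatives. By Lemma~\ref{lem:4cx}, replacing $X_{s,d}$ by $\Pi_{s,d}$ can only increase $\E|S|^p$ and decrease $\E Q^m$. So we may assume that all components are Poisson, with $d_j\ne0$ by continuity. Put $\la_j:=s_j/d_j^2$.

Now $|x|^p$ is a positive multiple of $\int_0^\infty\chi(tx)t^{-p-1}\d t$, where $\chi(x):=1-x^2/2+x^4/24-\cos x$. By scaling, it suffices to show that $\E\chi(S)\le\E\chi(Z\sqrt Q)$. This inequality is
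\begin{equation}\label{eq:point}
e^{-\alpha_1}-e^{-\alpha}\cos\theta\le\kappa:=\tfrac1{12}\sum\la_jd_j^4,
\end{equation}
where
\[
\alpha:=\sum\la_j(1-\cos d_j),\quad \alpha_1:=\sum\la_j(1-e^{-d_j^2/2}),\quad \theta:=\sum\la_j(d_j-\sin d_j).
\]
For all real $x$,
\[
-\frac{x^4}{96}\le e^{-x^2/2}-\cos x\le\frac{x^4}{12},\qquad (x-\sin x)^2\le\frac{x^4}6\big(1-e^{-x^2/2}\big).
\]
The first bound holds because $\cos x\le e^{-x^2/2}$ for $|x|\le\pi$. The second is Lemma~\ref{lem:4cx} for $\chi$ with $d=0$. For the third, use $|x-\sin x|\le|x|^3/6$ if $|x|\le2$, and $|x-\sin x|\le x^2/\pi$ otherwise.

Hence $-\kappa/8\le\alpha-\alpha_1\le\kappa$ and, by the Cauchy--Schwarz inequality, $\theta^2\le2\kappa\alpha_1$. So the left side of \eqref{eq:point} is at most $\kappa\alpha_1e^{-\alpha_1}+|e^{-\alpha_1}-e^{-\alpha}|$. If $\alpha\ge\alpha_1$, this is at most $\kappa(1+\alpha_1)e^{-\alpha_1}\le\kappa$. If $\alpha<\alpha_1$, it is at most $\kappa/e+\kappa/8\le\kappa$.
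\end{proof}

\section{Variation of the asymmetry and the case \texorpdfstring{$6<p<10$}{6<p<10}}\label{6-10}

\subsection{The derivative in the asymmetry parameter}\label{setting}

Let $p>6$ and $C>0$, and for a system put
\[
F:=\E|S|^p-C\E Q^m .
\]
Select a component with parameters $s>0$ and $d\ge0$.
\begin{itemize}
\item If it is a two-point component $X$, let $W:=S-X$ and $R:=Q-X^2$, and let $a,b$ be as before.
\item If it is Poisson, let $W:=S$, $R:=Q$, $a:=0$, and $b:=d$.
\end{itemize}
In both cases $\E R=B-ab$. Let $\xi=\xi_{a,b}$ and $\eta=\eta_{a,b}$ (both are $0$ if $b=0$), and put
\[
A(x):=\E|W+x|^p,\qquad \Ga(v):=C\E(R+v)^m,\qquad \be:=\E\Ga''(\eta).
\]
By Lemma~\ref{lem:diff},
\begin{equation}\label{eq:dF}
\partial_dF=\tfrac s6\big(\E A'''(\xi)-6d\be\big).
\end{equation}

If $C\ge(p-1)(p-3)C_{p-4}$, then \eqref{eq:MZ} with exponent $p-4$, applied to $W+\vp x$, gives
\begin{equation}\label{eq:A4}
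\E A''''(\vp x)\le4\Ga''(x^2)\qquad\text{for all real }x.
\end{equation}

\begin{lemma}\label{lem:even}
One has $\E\xi\Ga''(\xi^2)\le d\be/2$. If \eqref{eq:A4} holds, then
\[
\E A'''(\xi)\le\E A'''(\vp\xi)+2d\be .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:even}]
Since $d\ge0$, the density of $\xi$ at $x>0$ is no less than that at $-x$. So $\E\xi\varphi(\xi)\ge0$ for every even $\varphi\ge0$. By Lemma~\ref{lem:diff}(ii),
\[
6d\be=\E\big(12\xi\Ga''(\xi^2)+8\xi^3\Ga'''(\xi^2)\big)\ge12\E\xi\Ga''(\xi^2).
\]
By \eqref{eq:A4}, the even function $x\mapsto\E A''''(Ux)$ is at most $4\Ga''(x^2)$. Therefore
\[
\E A'''(\xi)-\E A'''(\vp\xi)=\E\xi A''''(U\xi)\le4\E\xi\Ga''(\xi^2)\le2d\be .\qedhere
\]
\end{proof}

\subsection{Removal of the asymmetry}

\begin{proof}[Proof of Theorem~\ref{th:main} for $6<p<10$]
Take $C=\ga_p=(p-1)(p-3)\ga_{p-4}$. Then \eqref{eq:A4} holds, by the cases already proved. Consider two-point systems with fixed $s_j>0$, and maximize $F$ over a cube $\max|d_j|\le d_*$. If all $d_j=0$ at the maximum, then $F\le0$ by Lemma~\ref{lem:4cx}, and we are done.

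Otherwise, after a reflection, some component has $d=\max|d_j|>0$, and $\partial_dF\ge0$ for it. By \eqref{eq:dF} and Lemma~\ref{lem:even}, we reach a contradiction once we show that
\begin{equation}\label{eq:odd}
\E A'''(\vp\xi)<4d\be .
\end{equation}

Integrating Lemma~\ref{lem:diff}(i) from $-d_j$ to $d_j$ gives
\[
\E h(X_j)-\E h(-X_j)=\tfrac13s_jd_j\E h'''(\xi_j),
\]
where $\xi_j$ is the r.v.\ $\xi$ for the parameters $(s_j,Ud_j)$. It is symmetric, and, by \eqref{eq:moments}, $\E\xi_j^2=s_j/5+d_j^2/10$ and $\xi_j^2\le2s_j+d^2$.

The third derivative of $|x|^p$ is odd. So, changing the signs of the summands of $W$ one at a time, we get
\[
\E A'''(\vp\xi)=\frac{p(p-1)\cdots(p-5)}6\sum_js_jd_j\E|Y_j|^k,\qquad k:=p-6\in(0,4).
\]
Here the sum is over the summands of $W$, and $Y_j$ is $\vp\xi+\xi_j$ plus the other summands of $W$, taken with certain signs.

Let $M:=B+\frac23d^2$ and $v:=\E Y_j^2$. By \eqref{eq:moments}, $v\le B+\frac25d^2-\frac45(s+s_j)$, and the fourth cumulant of $Y_j$ is at most $(d^2+2s+2s_j)v$. Hence $v\le M$ and
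\[
\E Y_j^4\le3\big(B+\tfrac25d^2\big)\big(B+\tfrac{11}{15}d^2\big)\le3M^2 .
\]
By H\"older's inequality, $\E|Y_j|^k\le KM^{k/2}$, where $K:=\max(1,3^{k/2-1})$. By Jensen's inequality, $\be\ge\ga_pm(m-1)M^{m-2}$. Since $m-2=k/2+1$ and $\ga_p=(p-1)(p-3)(p-5)\ga_k$, we obtain
\[
\E A'''(\vp\xi)\le\frac{2(k+2)K}{3\ga_k}\,d\be .
\]

It remains to check that $(k+2)K<6\ga_k$. For $0<k\le2$, H\"older's inequality gives $6\ga_k\ge2\cdot3^{k/2}>k+2$. On $[2,4]$, the logarithm of $(k+2)K$ is concave and that of $6\ga_k$ is convex. They agree at $k=4$, where their slopes are $0.715\dots$ and $0.698\dots$, respectively. So the inequality holds for $2\le k<4$ as well, and \eqref{eq:odd} follows.
\end{proof}

Part (I) of Theorem~\ref{th:main} is now proved.

\section{The case \texorpdfstring{$p>10$}{p>10}}\label{>10}

Let us first verify \eqref{eq:expansion}. With $\la=d^{-2}$, the ratio there is $\E|\Pi_{1,d}|^p/\E(1+d\Pi_{1,d})^m$. Let $h:=|\cdot|^p$. By Lemma~\ref{lem:diff}, as $d\downarrow0$, the derivative of the numerator is asymptotic to
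\[
\frac d6\Big(\frac16\E h^{(6)}(Z)+\frac12\E h^{(4)}(Z)\Big)=\frac{p(p-1)(p-2)}{36}\,\ga_pd,
\]
and that of the denominator to $p(p-2)d/4$. This gives \eqref{eq:expansion}. The ratio tends to $1$ as $\la\to0$. So for $p>10$ we have $C_p^*>\ga_p$, and the supremum in \eqref{eq:C*} is attained.

In Lemmas~\ref{lem:apriori}--\ref{lem:step} we use the notation of Subsection~\ref{setting} and assume that
\begin{equation}\label{eq:H}
p>10,\qquad C\ge C_p^*\ge\max\big((p-1)C_{p-2},\ (p-1)(p-3)C_{p-4}\big).
\end{equation}
Then \eqref{eq:A4} holds and, in the same way,
\begin{equation}\label{eq:A2}
\E A''(\vp x)\le2\Ga'(x^2).
\end{equation}
Also, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
(A''')^2\le\frac{2m-2}{2m-3}\,A''A''''.
\end{equation}

\subsection{A bound on the asymmetry at a maximum}

\begin{lemma}\label{lem:apriori}
Let $\bar d:=\max|d_j|$. For every component with $d>0$,
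\begin{equation}\label{eq:ratio}
(m-1)\E\Ga'(\xi^2)\le\big(B+(m-\tfrac32)\bar d^{\,2}\big)\be .
\end{equation}
If $\partial_dF\ge0$ for a component with $d=\bar d>0$, then $(m-\frac32)\bar d^{\,2}\le B$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
If $h'$ is convex and $X=X_{s,d}$, then
\[
\E(X^2-s)h(X^2)=sd^2h[a^2,b^2]\le sd^2\,\frac{h'(a^2)+h'(b^2)}2 .
\]
If $h'$ is also nondecreasing, the right side is at most $d^2\E X^2h'(X^2)$. Apply this conditionally to each summand of $R$, passing to the limit for Poisson components. For $v\ge0$ we get
\[
\E(R-\E R)(R+v)^{m-2}\le(m-2)\bar d^{\,2}\E R(R+v)^{m-3}.
\]
Consequently,
\[
(m-1)\Ga'(v)\le\big(B-ab+v+(m-2)\bar d^{\,2}\big)\Ga''(v).
\]
The function $\Ga''$ is convex and increasing, and $w$ is nondecreasing. So
\[
\E\Ga''(\xi^2)\le\E\Ga''(ab+d\xi)\le\int_0^1\Ga''\big(a^2+(b^2-a^2)t\big)\d t\le\be .
\]
Taking $v=\xi^2\le ab+d\xi$ and using the first part of Lemma~\ref{lem:even}, we obtain \eqref{eq:ratio}.

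If $\partial_dF\ge0$, then $\E A'''(\vp\xi)\ge4d\be$, by \eqref{eq:dF} and Lemma~\ref{lem:even}. By \eqref{eq:CS}, \eqref{eq:A2}, and \eqref{eq:A4},
\[
16d^2\be^2\le\frac{2m-2}{2m-3}\cdot2\E\Ga'(\xi^2)\cdot4\be .
\]
For $d=\bar d$, this and \eqref{eq:ratio} give $(2m-3)\bar d^{\,2}\le B+(m-\frac32)\bar d^{\,2}$.
\end{proof}

\subsection{Reduction to one Poisson component}

\begin{lemma}\label{lem:poisson}
Under \eqref{eq:H}, one has $C_p=C_p^*$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Suppose not. Consider systems of $n$ two-point and two Poisson components, with $s_j\ge0$, $B=1$, and $|d_j|\le d_*$. For suitable $n$ and $d_*>1$, the maximum $C$ of $\E|S|^p/\E Q^m$ over this compact family exceeds $C_p^*$. Take a maximizer, disregarding the components with $s_j=0$. It also maximizes $F$. By Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:small}
(m-\tfrac32)\bar d^{\,2}\le1 .
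\end{equation}
So the bound $d_*$ is not reached, and $\partial_dF=0$ for every component.

\smallskip
\emph{The Poisson components can be merged.} They share the function $k(x):=A(x)-\Ga(x^2)$. By Lemma~\ref{lem:diff} and reflection, the parameter $d$ of each of them satisfies $\E k'''(d\xi_{0,1})=0$. By \eqref{eq:A4}, $A''''(x)\le8\Ga''(x^2)$, whence
\[
k''''(x)\le A''''(x)-12\Ga''(x^2)<0 .
\]
So the equation for $d$ has at most one root. We may therefore assume that one of the two Poisson components is unused.

\smallskip
\emph{There is no two-point component.} Suppose there is one, with $d\ge0$ after a reflection. Transfer a part $t$ of its variance to the unused Poisson component, with the same $d$. Apply Lemma~\ref{lem:diff}(iii) to $h(x)=A(x)-\Ga(s+dx)$. Maximality gives
\begin{equation}\label{eq:gain<loss}
\E A''''(\zeta)\le d^4\E\Ga''''(s+d\zeta).
\end{equation}
The left side is positive, so $d>0$. Note also that $W\not\equiv0$, since $C>1$. Hence $A''>0$.

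By \eqref{eq:CS}, the function $\Psi:=(A''')_+^2/A''$ is nondecreasing. Using \eqref{eq:CS} again, the domination of $\xi$ by $\zeta$, and the Cauchy--Schwarz inequality, we get
\[
\frac{2m-2}{2m-3}\E A''''(\zeta)\ge\E\Psi(\zeta)\ge\E\Psi(\xi)\ge\frac{(\E A'''(\xi))^2}{\E A''(\xi)} .
\]
Here $\E A'''(\xi)=6d\be$, by \eqref{eq:dF}. By \eqref{eq:A2}, \eqref{eq:ratio}, and \eqref{eq:small}, $\E A''(\xi)\le4\E\Ga'(\xi^2)\le8\be/(m-1)$. So
\begin{equation}\label{eq:gain}
\E A''''(\zeta)\ge\tfrac92(m-\tfrac32)d^2\be .
\end{equation}

On the other hand, let $V:=R+\eta$. By \eqref{eq:moments}, $\|V\|_{m-2}\ge\E V\ge1$. So, by Minkowski's inequality and \eqref{eq:small},
\[
\E(V+d^2)^{m-4}\le(1+d^2)^{m-4}\|V\|_{m-2}^{m-4}\le e\E V^{m-2}.
\]
Now \eqref{eq:zeta} and \eqref{eq:small} yield
\[
d^4\E\Ga''''(s+d\zeta)\le\tfrac{3e}2(m-2)(m-3)d^4\be\le\tfrac{3e}2(m-3)d^2\be .
\]
Since $e<3$, this and \eqref{eq:gain} contradict \eqref{eq:gain<loss}.

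\smallskip
Thus the maximizer is a single Poisson component, and $C\le C_p^*$. This contradiction proves the lemma.
\end{proof}

\subsection{Passage from \texorpdfstring{$p$ to $p+2$}{p to p+2}}

\begin{lemma}\label{lem:step}
Under \eqref{eq:H}, every maximizer $\la$ in \eqref{eq:C*} satisfies $\la\ge m-\frac32$, and $C_{p+2}^*\ge(p+1)C_p^*$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Take $C=C_p^*$ and the system consisting of $\Pi_{\la,1}$, so that $S=N_\la-\la$ and $Q=N_\la$. Then $F=\partial_sF=\partial_dF=0$, and Lemma~\ref{lem:apriori} gives $\la\ge m-\frac32$.

Below, all integrals are over $[0,1]$, and $\bar\Ga:=\int\Ga'$. The r.v.\ $\eta$ now has density $2t$, so $\be=2(\Ga'(1)-\bar\Ga)$. The equalities $\partial_sF=0$, $F=0$, and $\partial_dF=0$, together with \eqref{eq:poisson}, give
\begin{equation}\label{eq:three}
\int(1-t)A''(t)\d t=\bar\Ga,\qquad \int A''=2\Ga'(1),\qquad \E A'''(\xi)=6\be .
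\end{equation}
Since $A(0)=\Ga(0)$, the first of these means that $\Ga(1)=A(1)-A'(0)$. Also by \eqref{eq:poisson},
\[
\E|S|^{p+2}=(p+1)\la\int A,\qquad C\E Q^{m+1}=\la\Ga(1).
\]
So it suffices to show that $\int A\ge A(1)-A'(0)$, which is equivalent to
\begin{equation}\label{eq:goal}
A'(0)\ge\int(1-t^2)A''(t)\d t .
\end{equation}

The function $h(x)=x|x|^{p-6}$ is odd and increasing, and $h'''\ge0$. By Lemma~\ref{lem:diff}(i), $\E h(S)\ge\E h(\Pi_{\la,0})=0$. Hence $A'''$ is convex on $[0,1]$. So, by \eqref{eq:poisson} and \eqref{eq:three},
\[
A'(0)=\frac\la{p-1}\int A'''\ge\frac\la{p-1}\E A'''(\xi)=\frac{6\la\be}{2m-1}.
\]
As $A''$ is convex too, \eqref{eq:three} gives
\[
\int(1-t^2)A''(t)\d t=\bar\Ga+\tfrac16\E A''(\xi)\le\bar\Ga+\tfrac13\Ga'(1)=\tfrac43\bar\Ga+\tfrac16\be .
\]

It remains to bound $\bar\Ga$. By \eqref{eq:poisson},
\[
(m-1)\Ga'(t)=t\Ga''(t)+\la\Ga''(1+t),\qquad \la\Ga'''(1+t)\le(m-2)\Ga''(t).
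\]
Since $\Ga'''$ increases,
\begin{align*}
\int\Ga''(1+t)\d t-\be&=\int t^2\Ga'''(t)\d t+\int(1-t)\Ga'''(1+t)\d t\\
&\le\frac56\int2t\,\Ga'''(1+t)\d t\le\frac{5(m-2)}{6\la}\be .
\end{align*}
So $(m-1)\bar\Ga\le\big(\la+(5m-7)/6\big)\be$. Thus \eqref{eq:goal} holds if
\[
\frac{6\la}{2m-1}-\frac4{3(m-1)}\Big(\la+\frac{5m-7}6\Big)-\frac16\ge0 .
\]
The left side increases in $\la$. At $\la=m-\frac32$ it equals
\[
\frac{(m-5)(14m-19)}{18(m-1)(2m-1)}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{th:main}]
Consider the statement
\[
C_p=C_p^*\quad\text{and}\quad C_{p+2}^*\ge(p+1)C_p^* .
\]
It is true for $2\le p\le10$, by part (I) and the inequality $C_{p+2}^*\ge\ga_{p+2}=(p+1)\ga_p$. If $p>10$ and the statement is true for $p-2$ and $p-4$, then \eqref{eq:H} holds for all $C\ge C_p^*$. So the statement is true for $p$, by Lemmas~\ref{lem:poisson} and \ref{lem:step}. By induction, it is true for all $p\ge2$. Part (II) follows from \eqref{eq:expansion} and Lemma~\ref{lem:step}.
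\end{proof}

\section{Illustrations and applications}\label{appls}

\subsection{The size of the constant}

For even $p$, the ratio in \eqref{eq:C*} is a rational function of $\la$. For instance,
\[
C_{12}=\max_{\la>0}\frac{10395\la^5+190575\la^4+302995\la^3+74316\la^2+2035\la+1}{\la^5+15\la^4+65\la^3+90\la^2+31\la+1}\approx1.043\,\ga_{12}.
\]
For large $p$, asymmetry costs less than $6\%$ in the norm form of \eqref{eq:MZ}, whereas symmetrization loses a factor of $2$.

\begin{proposition}\label{prop:asymp}
Let $c:=\max_{t>0}t^{-2}\ln(e^t-t)=0.557\dots$. Then $C_p\asymp(2c)^{p/2}\ga_p$ as $p\to\infty$. In particular, $(C_p/\ga_p)^{1/p}\to\sqrt{2c}=1.055\dots$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:asymp}]
For any r.v.\ $Y$ and $r,t>0$,
\begin{equation}\label{eq:chernoff}
\E Y_+^r\le\big(r/(et)\big)^r\E e^{tY}.
\end{equation}
Suppose that, under the law tilted by $e^{tY}$, the r.v.\ $tY$ has mean $r$ and variance $O(r)$. Then, by Chebyshev's inequality under that law, \eqref{eq:chernoff} can be reversed up to a constant factor as $r\to\infty$.

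For the upper bound, take a maximizer $\la\ge m-\frac32$. Define $\sigma$ by $\la\sigma e^\sigma=m$, so that $\sigma\le1$, and let $t:=\sqrt{\sigma/c}$. Then $\E e^{\pm t(N_\la-\la)}\le\E e^{\sigma N_\la}$. Apply \eqref{eq:chernoff} to $\pm(N_\la-\la)$ with parameters $(p,t)$, and its reverse to $N_\la$ with parameters $(m,\sigma)$.

For the lower bound, let $t$ attain $c$, let $\sigma:=ct^2$, and define $\la$ by $\la t(e^t-1)=p$. Then $\E e^{t(N_\la-\la)}=\E e^{\sigma N_\la}$. Apply the reverse of \eqref{eq:chernoff} to $N_\la-\la$, and \eqref{eq:chernoff} itself to $N_\la$.

Both bounds are of order $(2cp/e)^{p/2}\asymp(2c)^{p/2}\ga_p$.
\end{proof}

\subsection{Random vectors in a Hilbert space}

Averaging over random directions, as in \cite{spherical}, shows that the constant does not depend on the dimension.

\begin{corollary}\label{cor:hilbert}
If $p\ge2$ and $X_1,\dots,X_n$ are independent zero-mean random vectors in a real separable Hilbert space, then
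\[
\E\Big\|\sum X_j\Big\|^p\le C_p^*\,\E\Big(\sum\|X_j\|^2\Big)^{p/2},
\]
and the constant is the best possible.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:hilbert}]
By monotone convergence along projections, we may assume that the space is finite-dimensional. Let $G$ be a standard Gaussian vector in it, so that $\E|\langle G,x\rangle|^p=\ga_p\|x\|^p$. Apply Theorem~\ref{th:main} to the r.v.'s $\langle G,X_j\rangle$, conditionally on $G$. It remains to note that $\E\big(\sum\langle G,x_j\rangle^2\big)^{p/2}\le\ga_p\big(\sum\|x_j\|^2\big)^{p/2}$ for fixed vectors $x_j$, by Minkowski's inequality. The constant is already the best possible in dimension one.
\end{proof}

\end{document}
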